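# A short proof of the Duan–Liu–Sakamoto–Strain theorem for the Landau and non-cutoff Boltzmann equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Liu, Sakamoto and Strain proved global well-posedness, non-negativity and (stretched) exponential decay for the Landau and non-cutoff Boltzmann equations on the torus, for perturbations of a Maxwellian that are small in $L^1_kL^2_v$. We give a short proof of the full theorem. The only collision estimates we quote are the classical unweighted coercivity and trilinear estimates in the velocity variable. A one-line inequality replaces the macroscopic moment equations, and the weighted estimates are deduced from the unweighted ones by rescaling the temperature.

## 1. Introduction

### 1.1 The theorem

Consider $\partial_tF+v\cdot\nabla_xF=Q(F,F)$ for $v\in\mathbb R^3$ and $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure in $x$. The operator $Q$ is one of the following.

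* **Landau.** Here $-3\le\gamma\le1$, we set $s=1$, and
$$Q(G,F)=\nabla_v\cdot\big[(\psi*G)\nabla F-(\psi*\nabla G)F\big],\qquad \psi(z)=|z|^\gamma(|z|^2I-z\otimes z).$$
* **Boltzmann.** Here $0<s<1$, $\gamma>\max\{-3,-\frac32-2s\}$, and in the usual notation
$$Q(G,F)=\int_{\mathbb R^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)(G_*'F'-G_*F)\,d\sigma\,dv_*,$$
where $b$ is supported in $0<\theta\le\pi/2$ and $\sin\theta\,b(\cos\theta)\asymp\theta^{-1-2s}$ there.

Put
$$\nu=\gamma+2s,\qquad E=|v|^2/2,\qquad \mu=(2\pi)^{-3/2}e^{-E},\qquad M=\sqrt\mu .$$
With $F=\mu+Mf$ the equation becomes
$$\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_{\rm in},\tag{1}$$
where $\Gamma(f,g)=M^{-1}Q(Mf,Mg)$ and $Lf=-\Gamma(M,f)-\Gamma(f,M)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of complex $L^2_v$. Let $P$ be the orthogonal projection onto $\mathcal N=\operatorname{span}\{M,v_iM,|v|^2M\}$, and let $P^\perp=I-P$. In the Landau case the dissipation space $D$ is defined by
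$$|g|_D^2=\int\langle v\rangle^\nu|g|^2+\int\langle v\rangle^\gamma\big(|\nabla g|^2+|v\times\nabla g|^2\big).\tag{2}$$
In the Boltzmann case it is defined by
$$|g|_D^2=\int\langle v\rangle^\nu|g|^2+\iint_{d\le1}J\,|g(v)-g(v')|^2\,dv\,dv',\tag{3}$$
where $d^2=|v-v'|^2+|E-E'|^2$ and $J=(\langle v\rangle\langle v'\rangle)^{(\nu+1)/2}d^{-3-2s}$. These norms are equivalent to those of [DLSS]; see §2.

With $\hat f(k)$ the Fourier coefficients in $x$, and $I$ a time interval, set
$$\|f\|_A=\sum_k\|\hat f(k)\|,\qquad \|g\|_{Y(I)}=\|g\|_{L^\infty(I;L^2_v)}+\|g\|_{L^2(I;D)},\qquad \|f\|_{X(I)}=\sum_k\|\hat f(k)\|_{Y(I)} .$$
We omit $I$ when $I=[0,\infty)$. A *global mild solution* is a real distributional solution of (1) that lies in $X([0,T])$ for every $T$.

If $\nu\ge0$, let $w=1$ and $\kappa=1$. If $\nu<0$, let
$$w=e^{q\langle v\rangle^\vartheta/4},\qquad\kappa=\frac{\vartheta}{\vartheta+|\nu|},$$
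with $q>0$ and $0<\vartheta<2$. In the Landau case we also allow $\vartheta=2$ with $0<q<1$.

**Theorem.** *There are $\varepsilon_0,\lambda,C>0$ with the following property. Let $f_{\rm in}$ be real, with $P\int f_{\rm in}\,dx=0$ and $\varepsilon:=\|wf_{\rm in}\|_A\le\varepsilon_0$. Then (1) has a unique global mild solution, and*
$$\|wf\|_X\le C\varepsilon,\qquad \|f(t)\|_A\le C\varepsilon\,e^{-\lambda t^\kappa}\quad(t\ge0).$$
*If $\mu+Mf_{\rm in}\ge0$, then $\mu+Mf(t)\ge0$ for all $t$.*

This is the main theorem of Duan, Liu, Sakamoto and Strain [DLSS, Theorem 2.1]. It is slightly more general, since they allow only $\vartheta=1$ in the Boltzmann case. Section 6 derives their results on spatial regularity and specular reflection from the same proof. We do not treat their separate theorem on inflow boundary conditions.

*Convention.* As in the restatement of the theorem in [DSU], $|wf|_D$ is the $D$-norm of the product $wf$. The displayed definitions in [DLSS] place $w^2$ outside the derivative or difference. For Landau this is equivalent. For Boltzmann the product is the reading consistent with their proof, which extracts the dissipation from $\langle Lf,w^2f\rangle$, a quantity that is $O(|wf|_D^2)$ by Proposition 3.

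### 1.2 Previous proofs

Global solutions near $\mu$ in Sobolev spaces are due to Guo [G] for the Landau equation. For the non-cutoff Boltzmann equation they are due to Gressman–Strain [GS] and Alexandre–Morimoto–Ukai–Xu–Yang [A1].

The space $X$ and its convolution estimate were introduced in [DLSS]. The proof there combines:

* a fluid-type moment system, with separate test functions for density, velocity and temperature;
* weighted collision estimates imported from [SG, DLYZ] and related work;
* a local existence theory by mollification and duality, followed by a continuation argument;
* references to [G, GS] for non-negativity.

The simplest later approach we know is that of Cao–Carrapatoso [CC]; see also [CGT]. They replace local existence and continuation by one global contraction, an idea we adopt. Their linear estimate uses a hypocoercive inner product built from velocity moments. Their theorem covers the Boltzmann equation with $\nu>-1$ and polynomial weights, and gives algebraic decay for soft potentials.

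### 1.3 What is new

1. **No moment equations and no modified inner product.** After a Fourier transform in time, $Pf$ is controlled because multiplication by a nonzero affine function is injective on $\mathcal N$ (Lemma 4).
2. **No imported weighted estimates.** We deduce them from the unweighted ones and the dilation covariance of $Q$ (§5), without estimating any Boltzmann collision integral. Only the Landau endpoint $\vartheta=2$ needs a direct computation, of a few lines.
3. **One inequality for uniqueness and non-negativity.** It applies directly to the low-regularity solution, with no approximation by smooth solutions.

Lemma 4 is a space-time Poincaré inequality in the spirit of [G, AAMN], and its algebraic input is the Shizuta–Kawashima condition [SK]. Lee [Le] recently proved a related inequality on a bounded velocity ball, with an $L^2$ source, using Duhamel's formula and oscillatory integrals. Testing against the negative part is a classical device; see [A3] for the Boltzmann equation. The velocity splitting used for decay goes back to [Ca, SG]. Non-cutoff estimates with small Gaussian weights are derived in [LXZ].

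Throughout, constants depend only on the collision kernel and the weight unless indicated otherwise.

## 2. Preliminaries

### 2.1 What we quote

On Schwartz functions of $v$, the operator $L$ is symmetric, $P\Gamma(f,f)=0$, and
$$c|P^\perp g|_D^2\le\langle Lg,g\rangle\le C|P^\perp g|_D^2,\tag{L}$$
$$|\langle\Gamma(f,g),h\rangle|\le C\,N(f,g)\,|h|_D,\qquad N(f,g):=\|f\|\,|g|_D+|f|_D\|g\|.\tag{T}$$

For the Boltzmann operator, (L) is [GS, (2.13)], and (T) follows from [GS, Theorem 2.1] or [A2, Theorem 1.2]. The triple norm used in [A1, A2, DLSS] also satisfies (L), by [A1, Proposition 2.1], and is therefore equivalent to (3).

For the Landau operator, the lower bound in (L) is [G, Lemma 5], and (T) is [G, Theorem 3]. The upper bound in (L) is Cauchy–Schwarz in the explicit formula (14) below with $q=0$. By [G, Lemma 3 and Corollary 1], with $\Psi=\psi*\mu$,
$$|g|_D^2\asymp\int\Big(\Psi\nabla g\cdot\nabla\bar g+\tfrac14(\Psi v\cdot v)|g|^2\Big).\tag{4}$$

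We also use Lions's theory of parabolic equations [LM, Chapters 1 and 3]. Let $V\subset H\subset V'$ be a Gelfand triple.

* Smooth functions of time are dense in $L^2(0,T;V)\cap H^1(0,T;V')$, and this space embeds in $C([0,T];H)$.
* The equation $u'+Bu=h$ has a unique solution in this space for $u(0)\in H$ and $h\in L^2(0,T;V')$, provided $B:V\to V'$ is bounded and $B+C$ is coercive.

### 2.2 Two elementary lemmas

Let $V=D\cap L^2_v$. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)=1$. Decompose $g=\sum_{n\ge0}g_n$ into *energy shells* $g_n=\chi(E-n)g$. For real $g$ write $g_\pm=\max(\pm g,0)$.

**Lemma 1.**

(a) $|\phi(E)g|_D\le C\|\phi\|_{W^{1,\infty}}|g|_D$.

(b) $|g|_D^2\asymp\sum_n|g_n|_D^2$.

(c) *Dilations in $v$ are bounded on $D$.*

(d) *In both $D$ and $V$: the series $\sum g_n$ converges to $g$; $C_c^\infty$ is dense; and $g\mapsto g_\pm$ is continuous and does not increase the norm.*

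*Proof.* For (b), note that $\phi=(\chi(\cdot-n))_n$ is a Lipschitz $\ell^2$-valued function with $\frac12\le|\phi|^2\le1$. For the norm (2), parts (a) and (b) then follow from the product rule and $\nabla E=v$, and (c) is clear.

Now consider (3). The set $\{v':d\le r\}$ lies in the ball $|v'-v|\le r$ and in the slab $|v\cdot(v'-v)|\le r+r^2$. For bounded $r$ its volume is therefore $O(r^3/\langle v\rangle)$. Summing over dyadic $r$ gives
$$\int_{d\le r_0}J\,d^2\,dv'\le C_{r_0}\langle v\rangle^\nu .$$
Parts (a) and (b) follow from this bound, from $|E-E'|\le d$, and from
$$\phi(E)g-\phi(E')g'=\phi(E')(g-g')+(\phi(E)-\phi(E'))g .$$
The same bound shows that replacing $d\le1$ by $d\le r_0$ in (3) gives an equivalent norm. A dilation changes $d$ and $J$ by bounded factors, so (c) follows.

In both cases, (a) and (b) give convergence of the series. On functions supported in a fixed ball, $|\cdot|_D$ is equivalent to the $H^s$ norm, which gives density. The last assertion follows, as in $H^s$, by dominated convergence from $\nabla g_+=1_{g>0}\nabla g$ or $|g_+-g_+'|\le|g-g'|$. ∎

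Hence $L:D\to D'$ and $\Gamma:V\times V\to D'$ extend continuously, and the facts of §2.1 persist.

**Lemma 2 (chain rule).** *Let $\mathcal V=L^2(\mathbb T^3;V)$. Suppose that $u\in L^2(0,T;\mathcal V)$ and $h=(\partial_t+v\cdot\nabla_x)u\in L^2(0,T;\mathcal V')$. Then $u\in C([0,T];L^2_{x,v})$ and*
$$\tfrac12\tfrac d{dt}\|u\|_{L^2_{x,v}}^2=\operatorname{Re}\int\langle h,u\rangle\,dx .$$
*If $u$ is real, then also*
$$\tfrac12\tfrac d{dt}\|u_-\|_{L^2_{x,v}}^2=-\int\langle h,u_-\rangle\,dx .$$

*Proof.* Let $S_j$ keep only the shells $n\le j$ and the Fourier modes $|k|\le j$. It commutes with the transport operator and tends strongly to the identity on $\mathcal V$. It does so on $\mathcal V'$ too, being uniformly bounded there and convergent on the dense subspace $L^2_{x,v}$.

Since $v\cdot\nabla_xS_ju\in L^2$, we have $\partial_tS_ju\in L^2(0,T;\mathcal V')$. Both identities therefore hold for $S_ju$, by smoothing in time; the transport term integrates to zero in $x$. The first identity, applied to differences, shows that $(S_ju)$ is Cauchy in $C([0,T];L^2_{x,v})$. Let $j\to\infty$, using Lemma 1(d). ∎

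In particular, the Fourier modes of a mild solution are continuous in time. By dominated convergence, the solution is continuous with values in $A$.

### 2.3 The weights

Set $L_wg=wL(g/w)$ and $\Gamma_w(f,g)=w\Gamma(f/w,g/w)$.

When $\nu<0$ and $\vartheta<2$, we replace $\langle v\rangle^2$ by $R+|v|^2$ in the definition of $w$, with $R\ge1$ a large constant. This multiplies $w$ by a Lipschitz function of $E$ that is bounded above and away from zero. By Lemma 1(a), the theorem is unaffected.

**Proposition 3.** *For this weight, and also for $w=1$, the form $\Gamma_w$ satisfies (T), the operator $L_w:D\to D'$ is bounded, and*
$$\operatorname{Re}\langle L_wg,g\rangle\ge c|g|_D^2-C\int_{|v|\le C}|g|^2 .\tag{5}$$

For $w=1$ this follows from (L), (T) and the inequality
$$\|Pg\|^2\lesssim\int\langle v\rangle^{\nu-1}|g|^2\le\delta|g|_D^2+C_\delta\int_{|v|\le1/\delta}|g|^2\qquad(\delta>0).\tag{6}$$
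The other weights occur only for soft potentials and are treated in §5.

## 3. The linear equation

**Lemma 4.** *Let $|k|\ge1$, $u\in L^2(\mathbb R;V)$ and $r=(\partial_t+ik\cdot v)u\in L^2(\mathbb R;V')$. Then, uniformly in $k$,*
$$\int\|Pu\|^2\,dt\le C\int\big(|P^\perp u|_D^2+|r|_{V'}^2\big)\,dt .$$

*Proof.* Denote the Fourier transform in $t$ by a tilde. Then $i\rho\,\alpha\,\tilde u=\tilde r$, where
$$\rho=|(\tau,k)|\ge1,\qquad \alpha(v)=(\tau+k\cdot v)/\rho .$$
The function $\alpha$ ranges over a compact set of nonzero affine functions, and $\mathcal N$ is finite-dimensional. Hence $\|p\|\le C\|\alpha p\|$ for all $p\in\mathcal N$. With $p=P\tilde u$,
$$\|p\|^2\lesssim\|\alpha p\|^2=\langle\alpha\tilde u,\alpha p\rangle-\langle P^\perp\tilde u,\alpha^2p\rangle\lesssim\big(|\tilde r|_{V'}+|P^\perp\tilde u|_D\big)\|p\|.$$
The last step holds because $\alpha p$ and $\alpha^2p$ lie in a fixed finite-dimensional space of Schwartz functions. Plancherel's theorem finishes the proof. ∎

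**Proposition 5.** *Let $w$ be as in Proposition 3, and suppose that*
$$K:=\|wg_{\rm in}\|+\|wh\|_{L^2(0,\infty;D')}<\infty .$$
*Suppose also that either $|k|\ge1$, or $k=0$ and $Pg_{\rm in}=Ph=0$. Then*
$$\partial_tg+ik\cdot v\,g+Lg=h,\qquad g(0)=g_{\rm in}$$
*has a unique solution in $Y$. It satisfies $\|wg\|_Y\le CK$, with $C$ independent of $k$.*

*Proof.* The equation for $u=wg$ is $\partial_tu+ik\cdot v\,u+L_wu=wh$. By Proposition 3, $L_w+C$ is bounded and coercive on $V$. Replace $k\cdot v$ by a bounded real truncation. Lions's theorem gives a solution, which is bounded in $L^2(0,T;V)$ independently of the truncation because that term is skew-adjoint. A weak limit solves the original equation.

Lemma 2, applied to $e^{ik\cdot x}u$ and $e^{ik\cdot x}g$, gives continuity in time, the energy identities, and uniqueness. The identity for $g$ and (L) give
$$\sup_{[0,T]}\|g\|^2+\int_0^T|P^\perp g|_D^2\lesssim K^2+K\Big(\int_0^T|g|_D^2\Big)^{1/2}.\tag{7}$$

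If $k=0$, then $Pg=0$ for all times. Otherwise let $\zeta(t)=\min(1,t,T-t)_+$, so that
$$(\partial_t+ik\cdot v)(\zeta g)=\zeta'g+\zeta(h-LP^\perp g).$$
Apply Lemma 4 to $\zeta g$. Since $\zeta=1$ on $[0,T]$ outside a set of length at most $2$,
$$\int_0^T\|Pg\|^2\lesssim\sup_{[0,T]}\|g\|^2+\int_0^T|P^\perp g|_D^2+K^2 .$$
Together with (7) and $|Pg|_D\lesssim\|Pg\|$, this gives $\|g\|_Y\lesssim K$.

Finally, the energy identity for $u$ and (5) give
$$\|u\|_{Y([0,T])}^2\lesssim K^2+\int_0^T\!\!\int_{|v|\le C}|wg|^2\lesssim K^2+\|g\|_Y^2\lesssim K^2,$$
uniformly in $T$. ∎

## 4. Proof of the theorem

### Existence

By Proposition 3, $\Gamma_w$ maps $Y\times Y$ boundedly into $L^2(0,\infty;D')$. Since
$$\widehat{\Gamma(f,g)}(k)=\sum_l\Gamma(\hat f(k-l),\hat g(l))$$
and $\ell^1$ is a convolution algebra,
$$\sum_k\big\|w\,\widehat{\Gamma(f,g)}(k)\big\|_{L^2(0,\infty;D')}\le C\|wf\|_X\|wg\|_X .\tag{8}$$

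For real $f$ with $wf\in X$, let $\Phi f$ solve the linear equation with datum $f_{\rm in}$ and source $\Gamma(f,f)$. Proposition 5 applies to each Fourier mode, because $P\hat f_{\rm in}(0)=0$ and $P\Gamma(f,f)=0$. By uniqueness $\Phi f$ is real. Summing over $k$ gives
$$\|w\Phi f\|_X\le C_1\big(\varepsilon+\|wf\|_X^2\big),$$
$$\|w(\Phi f-\Phi g)\|_X\le C_1\big(\|wf\|_X+\|wg\|_X\big)\|w(f-g)\|_X .$$
If $8C_1^2\varepsilon_0\le1$, then $\Phi$ is a contraction of the ball $\|wf\|_X\le2C_1\varepsilon$. Its fixed point $f$ is a global mild solution with $\|wf\|_X\le C\varepsilon$ and $P\hat f(t,0)=0$.

### Decay

Let
$$y(t)=\|f(t)\|_A,\qquad z(t)=\sum_k|\hat f(t,k)|_D .$$
Apply Proposition 5 and (8) with weight $1$, starting from any time $t_0$. This gives
$$\|f\|_{X([t_0,\infty))}\lesssim y(t_0)+\varepsilon\|f\|_{X([t_0,\infty))}.$$
The last term can be absorbed. By Minkowski's inequality,
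$$\sup_{t\ge t_0}y(t)+\|z\|_{L^2(t_0,\infty)}\le Cy(t_0).\tag{9}$$

Suppose $\nu<0$. Splitting velocities at $\langle v\rangle=\rho\ge1$ gives
$$y\lesssim\rho^{|\nu|/2}z+\varepsilon e^{-q\rho^\vartheta/4}.$$
Using both parts of (9),
$$y(t_0+T)\le\frac CT\int_{t_0}^{t_0+T}y\,dt\le C_2\,\rho^{|\nu|/2}T^{-1/2}\,y(t_0)+C\varepsilon e^{-q\rho^\vartheta/4}.$$
Choose $T=4C_2^2\rho^{|\nu|}$, so that the coefficient of $y(t_0)$ is $\frac12$. Iterating and using (9) once more, we get
$$y(t)\lesssim\varepsilon\big(2^{-t/T}+e^{-q\rho^\vartheta/4}\big).$$
For $t\ge1$, the choice $\rho=t^{1/(\vartheta+|\nu|)}$ yields $y(t)\lesssim\varepsilon e^{-\lambda t^\kappa}$. For $t\le1$ this bound follows from (9).

If $\nu\ge0$, then $y\le z$. The same argument, with $\rho=1$ and no remainder term, gives exponential decay.

### Uniqueness and non-negativity

Let $G=M+f$, so that $(\partial_t+v\cdot\nabla_x)G=\Gamma(G,G)$. For real $u\in V$, the estimates (L) and (T) give
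$$\begin{aligned}\langle\Gamma(G+u,G+u)-\Gamma(G,G),u\rangle&=\langle-Lu+\Gamma(f,u)+\Gamma(u,f)+\Gamma(u,u),u\rangle\\&\le-\big(c-C\|f\|-C\|u\|\big)|u|_D^2+C\|u\|^2+C|f|_D\|u\|\,|u|_D .\end{aligned}$$
Pointwise in $x$ we have $\|f\|\le y\le C\varepsilon$ and $|f|_D\le z$. So if $\varepsilon_0$ and $\|u\|$ are small, the right side is at most $C(1+z^2)\|u\|^2$. Since $z\in L^2$, Gronwall's lemma gives the following principle.

> Suppose that $u(t_0)=0$ and
> $$\tfrac12\tfrac d{dt}\|u\|_{L^2_{x,v}}^2\le\int\langle\Gamma(G+u,G+u)-\Gamma(G,G),u\rangle\,dx .\tag{10}$$
> Then $u$ remains zero for as long as $\sup_x\|u\|$ stays below a fixed small constant.

*Uniqueness.* Let $f+u$ be another mild solution, of any size, with the same datum. By Lemma 2, (10) holds with equality. Moreover $u$ is continuous in time with values in $L^\infty_xL^2_v$. The set of times at which $u=0$ is therefore closed and contains a right neighbourhood of each of its points. Hence $u\equiv0$.

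*Non-negativity.* Take $u=G_-$. Then $u(0)=0$, $0\le u\le|f|$ and $G+u=G_+$. By Lemma 2, inequality (10) holds provided that
$$\langle\Gamma(G_+,G_+),G_-\rangle\ge0\qquad\text{for all real }G\in V.$$
By Lemma 1(d) and (T), it suffices to check this for $G\in C_c^\infty$. Mollifying $(G-\delta)_+$ shows that $G_+$ is a limit in $V$ of functions $0\le g\in C_c^\infty(\{G>0\})$. Outside the support of such a $g$, the function $Q(Mg,Mg)$ vanishes (Landau) or equals its non-negative gain term (Boltzmann). So $\langle\Gamma(g,g),G_-\rangle\ge0$, and we may pass to the limit.

The principle now gives $G_-\equiv0$, that is, $F=MG\ge0$. This proves the theorem, given Proposition 3. ∎

## 5. Proof of Proposition 3

Here $\nu<0$. By density we may assume that $f,g,h\in D$ have compact support.

### Step 1. Changing the temperature

For $\beta>-\frac12$, let $Ug(v)=g(\sqrt{1+2\beta}\,v)$. Then
$$UM=e^{-\beta E}M,\qquad Q(UG,UF)=c_\beta\,UQ(G,F),\qquad c_\beta=(1+2\beta)^{-(3+\gamma)/2}.$$
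Therefore
$$e^{\beta E}\,\Gamma(e^{-\beta E}f,e^{-\beta E}g)=c_\beta\,U\Gamma(U^{-1}f,U^{-1}g).$$
By Lemma 1(c), the left side satisfies (T). Equivalently,
$$|\langle\Gamma(f,g),h\rangle|\le C_\beta\,N(e^{\beta E}f,e^{\beta E}g)\,|e^{-\beta E}h|_D .\tag{11}$$

Let $D_n$ consist of the elements of $D$ supported in $|E-n|\le1$. On $D_n$, Lemma 1(a) involves only the values of $\phi$ on that interval. Taking $\beta=\pm\frac14$ in (11) therefore gives
$$|\langle\Gamma(f,g),h\rangle|\lesssim e^{-|l+m-n|/4}N(f,g)|h|_D\qquad(f\in D_l,\ g\in D_m,\ h\in D_n).\tag{12}$$

In Steps 2 and 3 we assume $\vartheta<2$. Write $w=e^{\omega(E)}$ with $\omega(E)=\frac q4(R+2E)^{\vartheta/2}$, and put
$$\eta=(2-\vartheta)/4,\qquad \delta=qR^{-\eta}.$$
Then
$$0\le\omega'(E)\le\delta(1+E)^{-\eta}.\tag{13}$$
We take $R$ so large that $\delta\le\eta/16$. The constants in Step 3 do not depend on $R$.

### Step 2. The estimate (T) for $\Gamma_w$

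For $l\le m$, concavity gives
$$\omega(l+m)-\omega(m)-\omega(l)\le\omega(2l)-2\omega(l)\le-(2-2^{\vartheta/2})\,\omega(l).$$
Let $r_l=\exp(-(2-2^{\vartheta/2})\omega(l))$, which is a square-summable sequence. By (12) and (13),
$$\begin{aligned}|\langle\Gamma_w(f_l,g_m),h_n\rangle|&\lesssim e^{\omega(n)-\omega(l)-\omega(m)-|l+m-n|/4}N(f_l,g_m)|h_n|_D\\&\le(r_l+r_m)\,e^{-|l+m-n|/8}N(f_l,g_m)|h_n|_D .\end{aligned}$$
Multiplication by $(r_l)$ maps $\ell^2$ into $\ell^1$. Summing over $l,m,n$ with Young's convolution inequality and Lemma 1(b) proves (T) for $\Gamma_w$.

### Step 3. $L_w$ is close to $L$

Let $g\in D_m$ and $h\in D_n$. Since $e^{E/3}M\in V$, the shells of $M$ satisfy $|M_l|_V\lesssim e^{-l/3}$. Since $\nu>-3$, we also have $\|g\|\lesssim(1+m)|g|_D$. Summing (12) over the shells of $M$ gives
$$|\langle Lg,h\rangle|\lesssim(1+m)e^{-|m-n|/4}|g|_D|h|_D .$$
By (L) we also have $|\langle Lg,h\rangle|\lesssim|g|_D|h|_D$. A geometric mean of the two bounds is
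$$|\langle Lg,h\rangle|\lesssim(1+m)^\eta e^{-\eta|m-n|/4}|g|_D|h|_D .$$

Put $\phi=e^{\omega-\omega(m)}$, so that $\phi(m)=1$. By (13) and $1+m\le(1+E)(1+|E-m|)$,
$$|(\phi^{\pm1})'(E)|+|\phi^{\pm1}(E)-1|\lesssim\delta(1+m)^{-\eta}e^{\eta|E-m|/8}.$$
Consequently
$$\begin{aligned}|\langle(L_w-L)g,h\rangle|&=\big|\langle L((\phi^{-1}-1)g),h\rangle+\langle L(\phi^{-1}g),(\phi-1)h\rangle\big|\\&\lesssim\delta\,e^{-\eta|m-n|/8}|g|_D|h|_D .\end{aligned}$$
Summing over shells gives $\|L_w-L\|_{D\to D'}\le C\delta$. For $R$ large, $L_w$ thus inherits boundedness and (5) from $L$.

### Step 4. The Landau endpoint $\vartheta=2$, $0<q<1$

Here (T) for $\Gamma_w$ is (11) with $\beta=q/2$. Put $\nabla_a=\nabla+\frac a2v$. The definition of $L$ and the identity $\psi(z)z=0$ give
$$\langle L_wg,h\rangle=\int\Psi\,\nabla_{1-q}g\cdot\nabla_{1+q}\bar h-\int\Big[\psi*\big(M\nabla_1(g/w)\big)\Big]\cdot Mw\,\nabla_{1+q}\bar h .\tag{14}$$

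By (4), the first integral is $O(|g|_D|h|_D)$. For $h=g$, its real part is
$$\int\Big(\Psi\nabla g\cdot\nabla\bar g+\tfrac{1-q^2}4(\Psi v\cdot v)|g|^2-\tfrac12\nabla\cdot(\Psi v)\,|g|^2\Big).$$
Since $\Psi v=\psi*(v\mu)$ and $|\nabla\psi(z)|\lesssim|z|^{\gamma+1}$, we have $|\nabla\cdot(\Psi v)|\lesssim\langle v\rangle^{\nu-1}$.

In the second integral, the bracket equals
$$(\nabla\cdot\psi)*(Mg/w)+\psi*(vMg/w).$$
For $-3\le\gamma<-2$ both kernels lie in $L^1+L^\infty$, and $M/w$ and $Mw$ are decaying Gaussians. By Young's inequality, this integral is at most $C(\int\langle v\rangle^{\nu-1}|g|^2)^{1/2}|h|_D$ in absolute value.

Thus $L_w$ is bounded, and (5) follows from (4) and (6). ∎

## 6. Spatial regularity and specular reflection

Section 4 works on any torus whose nonzero frequencies satisfy $|k|\ge1$. The $\ell^1$ norm in $k$ may also be replaced by any complete monotone norm that dominates it, is an algebra norm for convolution, and satisfies the Minkowski inequality used in (9). This gives two further results of [DLSS].

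**Spatial regularity.** For $m\ge0$, use the norm $\sum_k\langle k\rangle^m|a_k|$. The theorem then holds with the factor $\langle k\rangle^m$ in every sum, and with $\varepsilon_0$ depending on $m$. This is [DLSS, Theorem 2.2].

**Specular reflection.** Consider the channel $(-1,1)\times\mathbb T^2$, write $x=(x_1,\bar x)$, and let $\mathsf Rv=(-v_1,v_2,v_3)$. Suppose that $f_{\rm in}$ has zero mass, momentum and energy, and that
$$\sum_{|\alpha|\le1}\sum_{\bar k\in\mathbb Z^2}\langle\bar k\rangle^m\big\|w\,\mathcal F_{\bar x}\partial_x^\alpha f_{\rm in}(\bar k)\big\|_{L^2_{x_1,v}}$$
is small. Suppose also that $f_{\rm in}$ satisfies the specular boundary condition. This condition is implicit in [DLSS], whose solutions are weakly continuous in time with values in $H^1_xL^2_v$.

Extend $f_{\rm in}$ by $f_{\rm in}(2-x_1,\bar x,\mathsf Rv)=f_{\rm in}(x,v)$, and then $4$-periodically in $x_1$. The boundary condition makes the extension $H^1$ in $x_1$. On the frequency lattice $\frac\pi2\mathbb Z\times\mathbb Z^2$, use the norm
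$$\sum_{\bar k}\langle\bar k\rangle^m\Big(\sum_{k_1}\langle k\rangle^2|a_k|^2\Big)^{1/2}.$$
It dominates $\ell^1$ by Cauchy–Schwarz. It is an algebra norm by $\langle k\rangle\le\langle k-l\rangle+\langle l\rangle$ and Young's inequality. Minkowski's inequality applies because both summation exponents are at most $2$.

Section 4 gives a periodic solution with the global bound, the decay and the preservation of non-negativity. By uniqueness it inherits the reflection symmetries of its datum, so it satisfies the specular condition. By Parseval's identity, our norms dominate the channel norms of [DLSS].

Conversely, any channel solution in their class extends by reflection to a periodic solution. By Lemma 2, interpolation with its $H^1_{x_1}$ bound, and summation in $\bar k$, the extension is continuous with values in $L^\infty_xL^2_v$. The uniqueness proof of §4 therefore applies to it. This proves [DLSS, Theorem 2.4] and the specular case of [DLSS, Theorem 2.5].

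## References

[AAMN] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, arXiv:1902.04037.

[A1] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential*, J. Funct. Anal. 262 (2012), 915–1010.

[A2] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *Local existence with mild regularity for the Boltzmann equation*, Kinet. Relat. Models 6 (2013), 1011–1041.

[A3] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: qualitative properties of solutions*, Arch. Ration. Mech. Anal. 202 (2011), 599–661.

[Ca] R. Caflisch, *The Boltzmann equation with a soft potential I, II*, Comm. Math. Phys. 74 (1980), 71–109.

[CC] C. Cao, K. Carrapatoso, *Hydrodynamic limit for the non-cutoff Boltzmann equation*, arXiv:2304.06362.

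[CGT] K. Carrapatoso, I. Gallagher, I. Tristani, *The Navier–Stokes limit of kinetic equations for low regularity data*, arXiv:2503.12046.

[DLSS] R. Duan, S. Liu, S. Sakamoto, R. M. Strain, *Global mild solutions of the Landau and non-cutoff Boltzmann equations*, Comm. Pure Appl. Math. 74 (2021), 932–1020; arXiv:1904.12086.

[DLYZ] R. Duan, S. Liu, T. Yang, H. Zhao, *Stability of the nonrelativistic Vlasov–Maxwell–Boltzmann system for angular non-cutoff potentials*, Kinet. Relat. Models 6 (2013), 159–204.

[DSU] R. Duan, S. Sakamoto, Y. Ueda, *An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\mathbb R^3$*, arXiv:2209.10815.

[G] Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002), 391–434.

[GS] P. T. Gressman, R. M. Strain, *Global classical solutions of the Boltzmann equation without angular cut-off*, J. Amer. Math. Soc. 24 (2011), 771–847.

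[Le] D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[LXZ] S. Liu, Y. Xu, F. Zhou, *Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov–Maxwell–Boltzmann system*, arXiv:2611.19239.

[SG] R. M. Strain, Y. Guo, *Exponential decay for soft potentials near Maxwellian*, Arch. Ration. Mech. Anal. 187 (2008), 287–339.

[SK] Y. Shizuta, S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985), 249–275.
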